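\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\D}{\mathrm d}
\DeclareMathOperator{\Blup}{Blup}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{height}

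\title{Blowups of Dirac structures via first-order jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\u{a}rcu\c{t}, Sch\"u\ss ler and Zambon determined the submanifolds along
which a twisted Dirac structure lifts to the real projective blowup. We give
a short proof of their theorem in full generality, without spinors, normal
forms or linearisation. To each vector pointing out of the submanifold we
attach an integer, and we show that a lift exists exactly when this integer
is constant. The transverse case, the invariant case, and the absence of any
other case are all read off from this criterion. We also shorten the
classification of Lie algebras of constant height, avoiding Cartan
decompositions, compact groups and Lie algebra cohomology.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Blowing up a closed, embedded submanifold $N$ of a manifold $M$ produces a
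manifold $B=\Blup(M,N)$, in which the hypersurface
$E=\mathbb P(TM|_N/TN)$ of normal lines takes the place of $N$. The blowdown
map
\[p\colon B\to M\]
identifies $B\setminus E$ with $M\setminus N$. A geometric structure on $M$
therefore induces one on $B\setminus E$, and one would like to know when it
extends across $E$.

For a Poisson structure and a Poisson submanifold, the answer goes back to
Polishchuk \cite[\S8]{Pol}. The bivector field extends precisely when every
conormal Lie algebra $(T_qN)^\circ$ is abelian or isomorphic to
$\RR\ltimes\RR^d$. Here and below, $1\in\RR$ acts on $\RR^d$ as the
identity.

A twisted Dirac structure $L$ on $M$ likewise induces a twisted Dirac
structure $L_0$ on $B\setminus E$. One says that $L$ \emph{lifts} if $L_0$
extends to a twisted Dirac structure $\tilde L$ on $B$. The purpose of this
paper is to give a simpler proof of the following result.

\begin{maintheorem}[M\u{a}rcu\c{t}--Sch\"u\ss ler--Zambon \cite{MSZ}]
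Suppose that $N\subseteq M$ is a closed, embedded, connected submanifold
with $\codim N>1$. A twisted Dirac structure $L$ on $M$ lifts to
$\Blup(M,N)$ in exactly the following cases.
\begin{enumerate}[(1)]
\item $N$ is a transversal.
\item $N$ is invariant, and either
  \begin{enumerate}[(a)]
  \item for every $q\in N$, the Lie algebra $(T_qN)^\circ$ is abelian or
  isomorphic to $\RR\ltimes\RR^d$, or
  \item for every $q\in N$, the Lie algebra $(T_qN)^\circ$ is isomorphic to
  $\so(3)$.
  \end{enumerate}
\end{enumerate}
Moreover, $p$ is backward Dirac in case (1) and forward Dirac in case (2).
\end{maintheorem}

These hypotheses on $N$ are in force throughout, and we write
\[n=\dim M,\qquad m=\codim N-1\geq1.\]

\medskip
\noindent{\bf Outline of the paper and intermediate results.}
Sections \ref{sec:blowup} and \ref{sec:dirac} fix notation. For $q\in N$ and
$v\in T_qM\setminus T_qN$, let $K_v$ be the space of covectors in $L_q$ that
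annihilate $T_qN$ and $v$. The isotropy bracket of $L$ gives a skew form
$\omega_v(a,b)=[a,b](v)$ on $K_v$, and we call
\[\delta(v)=\dim K_v+\dim\ker\omega_v\]
the \emph{index} of $v$. Section \ref{sec:criterion} contains the key step.

\begin{nntheorem}[\ref{thm:criterion}]
$L$ lifts if and only if $\delta$ is constant on $TM|_N\setminus TN$.
\end{nntheorem}

Up to an additive constant, $\delta$ is the dimension of a space of $1$-jets
of sections of $L$. This space is always the kernel of a vector bundle map
over $E$. If $L$ lifts, it is also the image of one, and so its dimension
cannot jump.

In Sections \ref{sec:trans}--\ref{sec:inv} we evaluate the index. It is zero
where $L$ is transverse to $N$, positive where $L$ is tangent to $N$, and
takes at least two values over any other point. Along an invariant
submanifold it measures the \emph{height}, in the sense of \cite{MSZ}, of
linear forms on $(T_qN)^\circ$. Section \ref{sec:class} classifies the Lie
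algebras of constant height and assembles the proof of the Main Theorem.

\medskip
\noindent{\bf Relation to the literature.}
The only earlier proof known to us is that of \cite{MSZ}. The notion of
height and the statements of Theorems \ref{thm:trans}, \ref{thm:dichotomy},
\ref{thm:inv} and \ref{thm:class} come from that paper. Its geometric part
studies vanishing orders of pure spinors. It uses Blohmann's splitting
theorem \cite{Blo} to prove the dichotomy, and again to reduce the invariant
case to linear Poisson structures. Theorem \ref{thm:criterion} replaces all
of these steps.

The closest precedent for our argument is \cite[\S7.2]{MSZ}, which treats a
zero of a Poisson structure without spinors. There, a distribution is shown
to have constant rank because it is both an intersection and an image, and a
frame of the lift is obtained by dividing sections by a defining function of
$E$. We borrow both ideas. Our contribution is to apply them to $1$-jets,
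where they work for arbitrary $L$ and $N$. The argument that $p$ is forward
Dirac is the one in \cite[\S5.2]{MSZ}, and the argument that it is backward
Dirac is the usual one for transverse maps \cite[\S5]{Bur}.

In the classification, the case of height zero is an observation of Milnor
\cite[Special Example 1.7]{Mil}. For positive height we keep the plan of
\cite[\S7.4, \S8]{MSZ}: pass to quotients, compare heights with orbit
dimensions, exclude real eigenvalues, and arrive at rank one. We carry it
out without the Cartan decomposition or the theory of compact Lie algebras.
A normaliser argument takes the place of Whitehead's lemma and of the
analysis of $SU(2)$-orbits. For related characterisations of $\so(3)$, see
\cite{GR,Zus}. Polishchuk's criterion has also been extended in a different
direction, to polyvector fields on weighted blowups \cite{LMPZ}.

No result of \cite{MSZ} is assumed. Besides the basic notions recalled in
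the next two sections, we need only the textbook Lie theory listed in
Section \ref{sec:class}.

\section{Real projective blowups}\label{sec:blowup}

We work with the blowup through its standard charts. An \emph{adapted chart}
is a diffeomorphism $(x_0,\dots,x_m,y)$ from an open subset of $M$ onto
$\RR^{m+1}\times\RR^{n-m-1}$ under which $N$ becomes $\{x=0\}$. There are
adapted charts centred at any $q\in N$, and the vectors
$\partial_{x_0},\dots,\partial_{x_m}$ at $q$ can be any basis of any
complement of $T_qN$.

An adapted chart determines a chart $U\cong\RR\times\RR^{n-1}$ of $B$, with
coordinates $t$ and $z=(u_1,\dots,u_m,y)$, in which
\begin{equation}\label{eq:p}
p(t,u,y)=(t,tu_1,\dots,tu_m,y),\qquad E\cap U=\{t=0\}.
\end{equation}
Such charts cover $E$. For fixed $z$, the curve $t\mapsto p(t,z)$ is the
straight line through $(0,y)\in N$ with velocity
\[v(z)=\partial_{x_0}+\sum_{i=1}^m u_i\,\partial_{x_i}.\]

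Every vector field $X$ on $M$ that is tangent to $N$ is $p$-related to a
vector field $\tilde X$ on $B$. Indeed, the components of $\tilde X$ along
$\partial_t$ and $\partial_{y_j}$ are pullbacks of components of $X$. The
component along $\partial_{u_i}$ is $t^{-1}(\D x_i-u_i\D x_0)(X\circ p)$,
which is smooth because its numerator vanishes at $t=0$.

\section{Dirac structures}\label{sec:dirac}

A general reference for this section is \cite{Bur}. Let $H$ be a closed
$3$-form on $M$. An \emph{$H$-twisted Dirac structure} is a subbundle
$L\subseteq\TT M=TM\oplus T^*M$ that is Lagrangian for the pairing
$\langle(X,\alpha),(Y,\beta)\rangle=\frac12(\alpha(Y)+\beta(X))$ and whose
sections are closed under the bracket
\begin{equation}\label{eq:dorfman}
[(X,\alpha),(Y,\beta)]=\big([X,Y],\
\D(\beta(X))+\iota_X\D\beta-\iota_Y\D\alpha+\iota_Y\iota_XH\big).
\end{equation}
For a smooth subbundle, both conditions can be checked on a dense open set.
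Hence $L$ lifts if and only if $L_0$ extends to a smooth \emph{subbundle}
$\tilde L\subseteq\TT B$, which is then $p^*H$-twisted Dirac. Extensions are
unique by density, so their existence is a local question on $B$.

For $e\in B$ and $q=p(e)$, the subspaces
\begin{align*}
p^!L_q&=\{(w,(T_ep)^*\alpha):(T_ep(w),\alpha)\in L_q\}\subseteq\TT_eB,\\
p_!\tilde L_e&=\{(T_ep(w),\alpha):(w,(T_ep)^*\alpha)\in\tilde L_e\}
\subseteq\TT_qM
\end{align*}
are Lagrangian. The map $p$ is \emph{backward Dirac} if $\tilde L_e=p^!L_q$
for all $e$, and \emph{forward Dirac} if $L_q=p_!\tilde L_e$ for all $e$.

Put $F_q=\pr_{TM}(L_q)$. We say that $L$ is \emph{transverse} to $N$ at $q$
if $F_q+T_qN=T_qM$, and \emph{tangent} to $N$ at $q$ if $F_q\subseteq T_qN$.
If the first condition holds at all points of $N$, then $N$ is a
\emph{transversal}. If the second does, then $N$ is \emph{invariant}.

Since $L$ is Lagrangian,
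\[\g_q:=L_q\cap T_q^*M=F_q^\circ.\]
This is the \emph{isotropy Lie algebra} of $L$. To bracket $a,b\in\g_q$, one
extends them to sections $(X,\alpha)$, $(Y,\beta)$ of $L$ and evaluates
\eqref{eq:dorfman} at $q$. As $X$ and $Y$ vanish at $q$, only the term
$\D(\beta(X))$ survives. Thus
\begin{equation}\label{eq:isotropy}
[a,b](v)=b(D_vX),\qquad v\in T_qM,
\end{equation}
where $D_vX\in T_qM$ is the derivative of $X$ at its zero $q$ in the
direction $v$. If $N$ is invariant, then $X$ is tangent to $N$, and
\eqref{eq:isotropy} shows that $(T_qN)^\circ$ is a subalgebra of $\g_q$.
This is the Lie algebra in the Main Theorem.

\section{The constant index criterion}\label{sec:criterion}

This section reduces the lifting problem to linear algebra at the points of
$N$.

\begin{definition}
For $q\in N$ and $v\in T_qM\setminus T_qN$, set
\[P_v=T_qN+\RR v,\qquad K_v=\g_q\cap P_v^\circ=(F_q+P_v)^\circ,\]
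and let $\omega_v$ be the skew form $(a,b)\mapsto[a,b](v)$ on $K_v$. The
\emph{index} of $v$ is
\[\delta(v)=\dim K_v+\dim\ker\omega_v.\]
\end{definition}

\begin{theorem}\label{thm:criterion}
$L$ lifts if and only if $\delta$ is constant on $TM|_N\setminus TN$.
\end{theorem}

\subsection{Divisible sections and their jets}

Fix an adapted chart and the corresponding chart $U$ of $B$. We write
$p^*L\subseteq p^*\TT M$ for the pullbacks to $U$ as vector bundles. Where
$t\neq0$, the map
\[\Psi=t\cdot\big(Tp\oplus((Tp)^*)^{-1}\big)\colon\TT U\to p^*\TT M\]
is an isomorphism taking $L_0$ onto $p^*L$. With
$\theta_i=\D x_i-u_i\D x_0$, formula \eqref{eq:p} gives
\begin{gather*}
\Psi(\partial_{u_i})=t^2\,\partial_{x_i},\\
\Psi(\partial_t)=t\,v(z),\quad
\Psi(\partial_{y_j})=t\,\partial_{y_j},\quad
\Psi(\D t)=t\,\D x_0,\quad
\Psi(\D y_j)=t\,\D y_j,\\
\Psi(\D u_i)=\theta_i.
\end{gather*}
So $\Psi$ extends smoothly to $U$. Without their powers of $t$, the
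right-hand sides form a frame of $p^*\TT M$ over all of $U$.

Let $s=(X,\alpha)$ be a section of $p^*L$, defined either on $U$ or on a
single line $\RR\times\{z\}$. Call $s$ \emph{divisible} if $s=\Psi r$ for a
smooth section $r$ of $\TT U$ with the same domain. Such an $r$ is unique.
In the frame above, divisibility means that $t^2$ divides the coefficients
$\theta_i(X)$, and that $t$ divides the coefficients $\D x_0(X)$,
$\D y_j(X)$, $\alpha(v(z))$ and $\alpha(\partial_{y_j})$. The $\theta_i$ do
not depend on $t$ and span $P_{v(z)}^\circ$. By Hadamard's lemma, $s$ is
therefore divisible if and only if
\begin{equation}\label{eq:divisible}
s(0,z)\in K_{v(z)}\quad\text{and}\quad\partial_tX(0,z)\in P_{v(z)}
\end{equation}
for all $z$ in question.

Using a frame of $p^*L$, regard $s$ as an $\RR^n$-valued function. Its
\emph{$1$-jet} at $z$ is $(s(0,z),\partial_ts(0,z))\in\RR^{2n}$. The
conditions on the coefficients above form a system of linear equations for
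this $1$-jet, depending smoothly on $z$. Denote its solution space by
\[J_z\subseteq\RR^{2n}.\]
Thus a section is divisible exactly when its $1$-jets lie in the spaces
$J_z$.

\begin{lemma}\label{lem:dimension}
$\dim J_z=n-m+\delta(v(z))$.
\end{lemma}

\begin{proof}
Write $v=v(z)$ and $q=p(0,z)$. We compute the image and the kernel of the
evaluation map $J_z\to K_v$. Given $a\in K_v$, extend it to a section
$\sigma=(X,\alpha)$ of $L$. The sections of $p^*L$ on $\RR\times\{z\}$ with
value $a$ at $t=0$ are those of the form $\sigma\circ p+ts_1$, and their
$1$-jets are parametrised by $\ell=s_1(0)\in L_q$. Condition
\eqref{eq:divisible} reads
\[D_vX+\pr_{TM}(\ell)\in P_v.\]
A solution $\ell$ exists if and only if $D_vX\in F_q+P_v$, that is, if and
only if $b(D_vX)=0$ for all $b\in K_v$. By \eqref{eq:isotropy}, the image of
the evaluation map is therefore $\ker\omega_v$.

Taking $\sigma=0$ identifies the kernel of the evaluation map with the
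kernel of $L_q\to T_qM/P_v$. This map goes from dimension $n$ to dimension
$m$, and its cokernel is dual to $K_v$. So its kernel has dimension
$n-m+\dim K_v$.
\end{proof}

\begin{lemma}\label{lem:extension}
$L_0$ extends to a smooth subbundle over $U$ if and only if $\dim J_z$ is
independent of $z$.
\end{lemma}

\begin{proof}
Suppose that $\tilde L$ is an extension. By continuity, a section $r$ of
$\TT U$ on a line $\RR\times\{z\}$ lies in $\tilde L$ if and only if
$\Psi r$ lies in $p^*L$. Hence the divisible sections on that line are
exactly the images of the sections of $\tilde L$. Let $G(t,z)$ be the matrix
of $\Psi\colon\tilde L\to p^*L$ with respect to a frame of $\tilde L$ and
the chosen frame of $p^*L$. Then $J_z$ is the image of the matrix
\[\begin{pmatrix}G&0\\ \partial_tG&G\end{pmatrix}(0,z),\]
so $\dim J_z$ is lower semicontinuous in $z$. It is also upper
semicontinuous, since $J_z$ was defined as a kernel. It is therefore
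constant on $\RR^{n-1}$.

Conversely, suppose that $\dim J_z$ is constant, so that the $J_z$ form a
vector bundle $J$. Fix $z$. Let $\Gamma\cong C^\infty(\RR,\RR^n)$ be the
space of sections of $p^*L$ on $\RR\times\{z\}$, and let $\Gamma'$ be the
subspace of divisible ones. It has finite codimension, and multiplication by
$t$ gives $\Gamma/\Gamma'\cong t\Gamma/t\Gamma'$. Comparing the chains
$t\Gamma'\subseteq\Gamma'\subseteq\Gamma$ and
$t\Gamma'\subseteq t\Gamma\subseteq\Gamma$, we obtain
\[\dim\Gamma'/t\Gamma'=\dim\Gamma/t\Gamma=n.\]
The map $\Gamma'\to\TT_{(0,z)}U$, $\Psi r\mapsto r(0)$, has kernel
$t\Gamma'$. Indeed, if $r(0)=0$ then $r=tr'$, and $\Psi r'$ lies in $p^*L$
by continuity. So there are $\Psi r_1,\dots,\Psi r_n\in\Gamma'$ such that
$r_1(0),\dots,r_n(0)$ are linearly independent.

Each $s\in\Gamma'$ extends to a divisible section on $U$. To see this,
choose a section $(f_0,f_1)$ of $J$ through the $1$-jet of $s$, and take
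\[(t,w)\longmapsto s(t)+\big(f_0(w)-f_0(z)\big)+t\big(f_1(w)-f_1(z)\big).\]
In this way $r_1,\dots,r_n$ extend to smooth sections of $\TT U$ that lie in
$L_0$ where $t\neq0$. Near $(0,z)$ they are linearly independent, so they
span an extension of $L_0$ there. As $z$ was arbitrary, $L_0$ extends over
$U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

By Lemmas \ref{lem:dimension} and \ref{lem:extension}, $L$ lifts if and only
if $z\mapsto\delta(v(z))$ is constant for every adapted chart. This holds if
$\delta$ is constant.

Conversely, assume that it holds. If $v,v'\in T_qM$ are linearly independent
modulo $T_qN$, choose an adapted chart with $\partial_{x_0}=v$ and
$\partial_{x_1}=v'-v$ at $q$. Both vectors are then of the form $v(z)$, so
$\delta(v)=\delta(v')$. If $v,v'\notin T_qN$ are dependent modulo $T_qN$,
compare both with a third vector independent of them, which exists because
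$\codim N>1$. Thus $\delta(v)$ depends only on the base point $q$. Varying
$y$ in a chart shows that it is locally constant in $q$, and $N$ is
connected. \qed

\section{Blowup of transversals}\label{sec:trans}

The first application of the criterion is the case of index zero.

\begin{theorem}\label{thm:trans}
If $N$ is a transversal, then $L$ lifts and $p$ is backward Dirac.
\end{theorem}

\begin{proof}
All the spaces $K_v$ vanish, so $\delta=0$ and $L$ lifts. Over $q\in N$ the
image of $Tp$ contains $T_qN$. Hence the vector bundle map
\[TB\oplus p^*L\to p^*TM,\qquad(w,X,\alpha)\mapsto Tp(w)-X,\]
is surjective everywhere, and its kernel is a subbundle. The map
$(w,X,\alpha)\mapsto(w,(Tp)^*\alpha)$ sends this subbundle into $\tilde L$
over $B\setminus E$, and by continuity over $B$. Thus
$p^!L_{p(e)}\subseteq\tilde L_e$ for all $e\in B$. Both spaces are
Lagrangian, so they are equal.
\end{proof}

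\section{The dichotomy}\label{sec:dichotomy}

Comparing the indices of two suitable vectors rules out all submanifolds
that are neither transverse nor invariant.

\begin{theorem}\label{thm:dichotomy}
If $L$ lifts, then $N$ is a transversal or is invariant.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}, $\delta$ is constant. Suppose that $L$ is
neither tangent nor transverse to $N$ at $q$. Put $A=(F_q+T_qN)^\circ$ and
choose
\[v\in F_q\setminus T_qN,\qquad w\in T_qM\setminus(F_q+T_qN).\]
Then $K_v=A$. Moreover $\omega_v=0$, because brackets lie in
$\g_q=F_q^\circ$ and so annihilate $v$. On the other hand, $K_w$ is a
hyperplane in $A$. This gives the contradiction
\[\delta(w)\leq2\dim A-2<2\dim A=\delta(v).\]

So at each point of $N$, $L$ is transverse or tangent. Over a transverse
point, $\delta=0$. Over a tangent point, $K_v=P_v^\circ$ and hence
$\delta\geq m>0$. Since $\delta$ is constant, only one kind of point occurs.
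\end{proof}

\section{Blowup of invariant submanifolds}\label{sec:inv}

Along an invariant submanifold, the index can be expressed in terms of the
conormal Lie algebras.

\begin{definition}[\cite{MSZ}]
Let $\g$ be a non-zero, finite-dimensional real Lie algebra. The
\emph{height} of $\xi\in\g^*\setminus\{0\}$ is half the rank of the skew
form $\xi([\cdot,\cdot])$ on $\ker\xi$. If all non-zero $\xi$ have height
$k$, then $\g$ has \emph{constant height} $k$.
\end{definition}

Equivalently, and as in \cite{MSZ}, the height is the largest $k$ with
$\xi\wedge(\D_\g\xi)^k\neq0$, where $\D_\g$ is the Chevalley--Eilenberg
differential.

\begin{theorem}\label{thm:inv}
Let $N$ be invariant. Then $L$ lifts if and only if there is a $k$ such that
every $(T_qN)^\circ$, $q\in N$, has constant height $k$. In this case $p$ is
forward Dirac.
\end{theorem}

\begin{proof}
A vector $v\in T_qM\setminus T_qN$ defines a non-zero linear form $\xi$ on
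$(T_qN)^\circ$, and every non-zero linear form arises in this way. Since
$F_q\subseteq T_qN$, the space $K_v$ is the $m$-dimensional space $\ker\xi$,
and $\omega_v=\xi([\cdot,\cdot])$. Hence
\[\delta(v)=2m-2\hgt(\xi),\]
and the equivalence follows from Theorem \ref{thm:criterion}.

Suppose that $L$ lifts, and let $(X,\alpha)$ be a section of $L$. Then $X$
is tangent to $N$, so it is $p$-related to a vector field $\tilde X$ on $B$.
The section $(\tilde X,p^*\alpha)$ lies in $\tilde L$ over $B\setminus E$,
and by continuity over $B$. Thus $L_{p(e)}\subseteq p_!\tilde L_e$ for all
$e\in B$. Both spaces are Lagrangian, so they are equal.
\end{proof}

\section{Classification of Lie algebras of constant height}\label{sec:class}

It remains to list the Lie algebras allowed by Theorem \ref{thm:inv}.

\begin{theorem}\label{thm:class}
Up to isomorphism, the Lie algebras of constant height $0$ are the abelian
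ones and the $\RR\ltimes\RR^d$. The only Lie algebra of constant height
$k\geq1$ is $\so(3)$, for which $k=1$.
\end{theorem}

The listed algebras have the stated heights. In an abelian algebra and in
$\RR\ltimes\RR^d$, the bracket of two vectors lies in their span, so
$\xi([\cdot,\cdot])$ vanishes on $\ker\xi$. In $\so(3)=(\RR^3,\times)$, the
bracket of two independent vectors never lies in their span.

For the converse we use the following standard facts
\cite[Chapters I, II, VI]{Kna}.
\begin{itemize}
\item The quotient of a Lie algebra by its radical, the largest solvable
ideal, is semisimple.
\item A real semisimple Lie algebra $\g$ has a nondegenerate invariant
Killing form $\kappa$. It has a Cartan subalgebra $\ft$, which acts
diagonalisably on $\g_\CC$ with zero weight space $\ft_\CC$. The non-zero
weights $\alpha\colon\ft\to\CC$ are called roots.
\item If $\dim\ft=1$, then $\g_\CC\cong\mathfrak{sl}_2(\CC)$, and $\g$ is
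isomorphic to $\mathfrak{sl}_2(\RR)$ or $\so(3)$.
\end{itemize}

\begin{lemma}\label{lem:zero}
If $\g$ has constant height $0$, then it is abelian or isomorphic to
$\RR\ltimes\RR^d$.
\end{lemma}

\begin{proof}
We follow Milnor \cite{Mil}, and may assume $\dim\g\geq2$. Every linear form
vanishing on $X$ and $Y$ vanishes on $[X,Y]$, so $[X,Y]$ lies in the span of
$X$ and $Y$. For $X\neq0$, the operator induced by $\ad_X$ on $\g/\RR X$
thus preserves every line. It is therefore a scalar, namely
$\lambda(X)=\tr(\ad_X)/(\dim\g-1)$, which is linear in $X$. It follows that
\[[X,Y]=\lambda(X)Y-\lambda(Y)X.\]
If $\lambda=0$, then $\g$ is abelian. Otherwise $\ker\lambda$ is an abelian
ideal of codimension one, on which any $X$ with $\lambda(X)=1$ acts as the
identity.
\end{proof}

\begin{lemma}\label{lem:semisimple}
If $\g$ is semisimple and has constant height $k$, then $\g\cong\so(3)$.
\end{lemma}

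\begin{proof}
Let $X\neq0$ and $\xi=\kappa(X,\cdot)$. The skew form
$\xi([Y,Z])=\kappa([X,Y],Z)$ on $\g$ has kernel $\ker\ad_X=[X,\g]^\perp$.
This kernel lies in $\ker\xi=X^\perp$ if and only if $X\in[X,\g]$.
Restricting a skew form to a hyperplane lowers its rank by $2$ if the
hyperplane contains its kernel, and preserves its rank otherwise. Therefore
\[\rank\ad_X=\begin{cases}2k+2&\text{if }X\in[X,\g],\\
2k&\text{otherwise.}\end{cases}\]
In the first case $\kappa(X,X)=0$, by invariance. So the open set
$\{X:\rank\ad_X>2k\}$ lies in the null cone of $\kappa$, which has empty
interior. Hence the first case never occurs. In particular, no $\ad_Y$ has a
non-zero real eigenvalue, since an eigenvector $X$ would lie in $[X,\g]$.

For $Y\in\ft$, the rank of $\ad_Y$ is $\dim\g-\dim\ft$ if no root vanishes
at $Y$, as is the case for generic $Y$, and is smaller otherwise. Since this
rank is $2k$ for all $Y\neq0$, no root vanishes anywhere on
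$\ft\setminus\{0\}$. Fix a root $\alpha$. For $Y\in\ft\setminus\{0\}$, the
number $\alpha(Y)$ is a non-zero eigenvalue of $\ad_Y$, so it is not real.
Thus the imaginary part of $\alpha$ is an injective linear map $\ft\to\RR$,
and $\dim\ft=1$. Finally, $\mathfrak{sl}_2(\RR)$ is excluded because it
contains an element $Y$ such that $\ad_Y$ has the eigenvalue $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma \ref{lem:zero}, we may assume that $\g$ has constant height
$k\geq1$. We begin with two remarks.
\begin{enumerate}[(i)]
\item $\g$ has no subalgebra of codimension one, since a linear form
defining it would have height $0$. In particular $\g=[\g,\g]$, because any
hyperplane containing $[\g,\g]$ is a subalgebra.
\item Every non-zero quotient of $\g$ has constant height $k$. Indeed, if
$\xi$ is the pullback of a form $\bar\xi$ on the quotient, then the skew
form on $\ker\xi$ is the pullback of the one on $\ker\bar\xi$ by a
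surjection, and so has the same rank.
\end{enumerate}
Let $\fr$ be the radical of $\g$. By (i), $\fr\neq\g$. By (ii) and Lemma
\ref{lem:semisimple}, $\g/\fr\cong\so(3)$ and $k=1$.

Suppose that $\fr\neq0$. Then $[\fr,\fr]\neq\fr$, and after passing to
$\g/[\fr,\fr]$ we may assume by (ii) that $\fr$ is abelian and non-zero.
Choose $\xi\in\g^*$ with $\xi|_\fr\neq0$, and put $\fb=\fr\cap\ker\xi$. The
form $\xi([\cdot,\cdot])$ on $\ker\xi$ has rank $2$, and $\fb$ is isotropic
for it. So the orthogonal $\fb^\perp$ has codimension at most one in
$\ker\xi$. We have
\[[\fb^\perp,\fb]\subseteq\fr\cap\ker\xi=\fb,\qquad[\fr,\fb]=0.\]
The normaliser of $\fb$ therefore contains $\fb^\perp+\fr$. This space has
codimension at most one in $\g$, because $\fr\not\subseteq\ker\xi$. By (i),
the normaliser is all of $\g$, that is, $\fb$ is an ideal.

The quotient $\g/\fb$ is four-dimensional and perfect. A perfect Lie algebra
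acts trivially on any one-dimensional module, so the ideal $\fr/\fb$ is
central. The bracket of $\g/\fb$ then factors through the three-dimensional
space $\wedge^2(\g/\fr)$ and cannot be surjective, a contradiction. Hence
$\fr=0$ and $\g\cong\so(3)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:dichotomy}, $L$ can lift only if $N$ is a transversal or
is invariant. Theorem \ref{thm:trans} settles the first case. In the second,
Theorem \ref{thm:inv} says that $L$ lifts exactly when the Lie algebras
$(T_qN)^\circ$ have a common constant height $k$, and that $p$ is then
forward Dirac. By Theorem \ref{thm:class}, the case $k=0$ is condition
(2)(a) and the case $k\geq1$ is condition (2)(b).
\end{proof}

\begin{thebibliography}{LMPZ26}

\bibitem[Blo17]{Blo}
C.~Blohmann, \emph{Removable presymplectic singularities and the local
splitting of Dirac structures}, Int. Math. Res. Not. IMRN (2017);
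arXiv:1410.5298.

\bibitem[Bur13]{Bur}
H.~Bursztyn, \emph{A brief introduction to Dirac manifolds}, in: Geometric
and Topological Methods for Quantum Field Theory, Cambridge Univ. Press,
2013, 4--38.

\bibitem[GR19]{GR}
M.~Goze and E.~Remm, \emph{Coadjoint orbits of Lie algebras and Cartan
class}, SIGMA \textbf{15} (2019), 002.

\bibitem[Kna02]{Kna}
A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Progress in
Mathematics 140, Birkh\"auser, 2002.

\bibitem[LMPZ26]{LMPZ}
S.~Lapointe, M.~Matviichuk, B.~Pym and B.~Zupancic, \emph{Weighted blowups
and 3d Poisson desingularizations}, arXiv:2604.16698 (2026).

\bibitem[Mil76]{Mil}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv.
Math. \textbf{21} (1976), 293--329.

\bibitem[MSZ25]{MSZ}
I.~M\u{a}rcu\c{t}, A.~Sch\"u\ss ler and M.~Zambon, \emph{Blowups of Dirac
structures}, arXiv:2506.14930 (2025).

\bibitem[Pol97]{Pol}
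A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci.
\textbf{84} (1997), 1413--1444.

\bibitem[Zus21]{Zus}
P.~Zusmanovich, \emph{On regular Lie algebras}, Comm. Algebra \textbf{49}
(2021), 1104--1119.

\end{thebibliography}

\end{document}
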